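\documentclass{article}

\usepackage{amsfonts, amsthm, amsmath}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Piercing intersecting convex sets with one separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mathcal A$ and $\mathcal B$ be finite families of convex sets in $\R^3$, each lying in its own system of parallel planes, such that every member of $\mathcal A$ meets every member of $\mathcal B$. B\'ar\'any, Dillon, P\'alv\"olgyi and Varga proved that one of the two families has a line transversal. We give a short direct proof that uses a single hyperplane separation: a vector certifying that $\mathcal A$ has no transversal of the required form yields, by an explicit formula, a transversal of $\mathcal B$. The same argument gives transversal flats in higher dimensions.
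\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin~\cite{MRR} posed the following problem. If each member of a finite family $\mathcal A$ of convex sets in $\R^3$ meets each member of a second such family $\mathcal B$, must some line pierce a constant proportion of one of the families? B\'ar\'any~\cite{Bar} studied the case of cylinders, and Rubin~\cite{Rub} recently gave a positive answer when $\mathcal A=\mathcal B$. As far as we know, the general problem is open.

B\'ar\'any, Dillon, P\'alv\"olgyi and Varga~\cite{BDPV} showed that much more is true if the members of $\mathcal A$ lie in parallel planes and so do the members of $\mathcal B$: one line then pierces an entire family. Their proof, the only one we are aware of, assumes that neither family can be pierced and applies Farkas' lemma to each. It then merges the two certificates into a bilinear system, and refutes that system by a weighted double summation. The authors call this structure roundabout, and express the belief that it cannot be streamlined.

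Our main result is a direct proof of their theorem, which appears below as Theorem~\ref{th:main}. The point is that one certificate is enough. The certificate for $\mathcal A$ contains two sets of convex weights, and averaging with these weights gives a vertical segment in each member of $\mathcal B$. All these segments lie in one plane, and the certificate also supplies a line in that plane which crosses them all.

Section~\ref{sec:main} contains the proof and a comparison with earlier arguments. In Section~\ref{sec:dim} we observe that the proof works for flats of any dimension.

\section{Theorem~\ref{th:main} and its proof}\label{sec:main}

We use the normalization of~\cite{BDPV}. Write $\mathcal A=\{A_1,\dots,A_n\}$ and $\mathcal B=\{B_1,\dots,B_m\}$ with $n,m\ge1$, and choose affine coordinates in which $A_i$ lies in the plane $x=x_i$ and $B_j$ lies in the plane $y=y_j$.\footnote{This needs the two systems of planes to have different directions. Otherwise all the sets lie in one plane, and we project that plane onto a line. Either the images of the $A_i$ share a point, or two of them are disjoint and a point separating these two lies in the image of every $B_j$. The preimage of the point is a transversal.} Pick a point $P_{ij}\in A_i\cap B_j$ for each pair $i,j$. Shrinking the sets only makes them harder to pierce, so we replace each set by the convex hull of the points picked in it. This leads to the following statement, which is Theorem~1 of~\cite{BDPV}.

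\begin{theorem}\label{th:main}
For $i\in[n]$ and $j\in[m]$, let $x_i,y_j,z_{ij}$ be real numbers, and put
\[
P_{ij}=(x_i,y_j,z_{ij}),\qquad A_i=\conv\{P_{ij}:j\in[m]\},\qquad B_j=\conv\{P_{ij}:i\in[n]\}.
\]
Then some plane $y=y_0$ contains a line meeting every $A_i$, or some plane $x=x_0$ contains a line meeting every $B_j$.
\end{theorem}

The only tool we need is the separation theorem, in this form: \emph{if a nonempty compact convex set $K\subset\R^N$ is disjoint from a linear subspace $L$, then some vector $w$ orthogonal to $L$ satisfies $\langle w,\xi\rangle>0$ for all $\xi\in K$.}

\begin{proof}
Let $A_i'$ be the projection of $A_i$ to the $yz$-plane. In $(\R^2)^n$, consider the polytope and the linear subspace
\[
K=A_1'\times\dots\times A_n',\qquad
L=\bigl\{(y_0,\,ax_i+b)_{i\in[n]} : y_0,a,b\in\R\bigr\}.
\]
A point of $K\cap L$ gives a line $y=y_0$, $z=ax+b$ that meets every $A_i$. So suppose that $K\cap L=\emptyset$, and take $w=(u_i,v_i)_{i\in[n]}$ orthogonal to $L$ and positive on $K$. Then
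\begin{gather}
\sum_i u_i=\sum_i v_i=\sum_i v_ix_i=0,\label{eq:zero}\\
\sum_i\bigl(u_i\,y_{j_i}+v_i\,z_{i,j_i}\bigr)>0\qquad\text{for all } j_1,\dots,j_n\in[m].\label{eq:pos}
\end{gather}
Some $v_i$ is nonzero, since otherwise the sum in \eqref{eq:pos} would vanish for $j_1=\dots=j_n$. Hence $I=\{i:v_i>0\}$ is nonempty by \eqref{eq:zero}. Scale $w$ by a positive factor and define $x_0$ and $s$ so that
\[
\sum_{i\in I}v_i=1,\qquad \sum_{i\in I}v_ix_i=x_0,\qquad \sum_{i\in I}u_i=s.
\]
By \eqref{eq:zero}, the same sums over $i\notin I$ equal $-1$, $-x_0$ and $-s$. Thus $B_j$ contains the two convex combinations
\[
P_j^+=\sum_{i\in I}v_iP_{ij}=(x_0,y_j,z_j^+),\qquad
P_j^-=\sum_{i\notin I}(-v_i)P_{ij}=(x_0,y_j,z_j^-).
\]
Now apply \eqref{eq:pos} with $j_i=j$ for $i\in I$ and $j_i=k$ for $i\notin I$. This gives
\[
sy_j+z_j^+>sy_k+z_k^-\qquad\text{for all } j,k\in[m].
\]
With $c=\max_k\,(sy_k+z_k^-)$, we get $z_j^-\le c-sy_j<z_j^+$ for every $j$. So the line $x=x_0$, $z=c-sy$ meets every segment $P_j^-P_j^+\subset B_j$ (see Figure~\ref{fig:plane}).
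\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.3cm,y=1cm]
  \draw[->] (-0.9,-0.3) -- (4.6,-0.3) node[right]{$y$};
  \draw[->] (-0.9,-0.3) -- (-0.9,3) node[above]{$z$};
  \foreach \j/\pos/\lo/\hi in {1/0/0.4/1.7, 2/1.2/1.3/2.1, 3/2.2/0.9/1.9, 4/3.6/1.5/2.6}{
    \draw[blue,thick] (\pos,\lo) -- (\pos,\hi);
    \fill (\pos,\hi) circle (1.5pt) node[above]{$P_{\j}^+$};
    \fill (\pos,\lo) circle (1.5pt) node[below]{$P_{\j}^-$};
  }
  \draw[red,thick] (-0.6,0.85) -- (4.3,2.075) node[right]{$z=c-sy$};
\end{tikzpicture}
\caption{The plane $x=x_0$. The $j$th vertical segment is contained in $B_j$.}
\label{fig:plane}
\end{figure}

\subsection{Comments on the proof}

Two ingredients come from the original proof. The first is the use of linear duality: the equations \eqref{eq:zero} also occur in the dual system of~\cite{BDPV}. The second is the division of the indices by the sign of $v_i$, a device that goes back to the proof of Radon's lemma. Weighted averages of the points $P_{ij}$ are used in~\cite{BDPV} as well, for grids with three sets in each family. Our last step is a form of the familiar fact that a hyperplane separating two sets meets every convex set that intersects both; see, for example, \cite[Section~1, Remark~(b)]{Holm}. Here the two sets are $\conv\{P_j^+:j\in[m]\}$ and $\conv\{P_j^-:j\in[m]\}$, inside the plane $x=x_0$.

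What is new is that the transversal of $\mathcal B$ is read off from the certificate for $\mathcal A$. This removes the second certificate, the bilinear system and the double summation, and the proof no longer argues by contradiction.

The vector $w$ can also be made explicit. Let $w$ be the point nearest to the origin in the orthogonal projection of $K$ onto $L^\perp$. If $w=0$, then $K$ meets $L$. Otherwise $\langle w,\xi\rangle\ge|w|^2>0$ for all $\xi\in K$, as required. In geometric terms, we fit a line $y=y_0$, $z=ax+b$ to the sets $A_i$ by least squares, measuring the distance to $A_i$ within the plane $x=x_i$. Either the fit is exact, or the residual vectors $(u_i,v_i)$ determine a transversal of $\mathcal B$ through a few sums and one maximum.

In \cite[Section~2.1]{BDPV} it is conjectured, informally, that no explicit formula independent of $n$ produces the piercing line; the permitted operations are left unspecified. The above is such a formula if nearest-point projection is permitted. We make no claim about more restrictive readings of the conjecture.

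\section{Extension to higher dimensions}\label{sec:dim}

The proof compares heights, so it needs $z$ to be a real number, but it never uses the order of the $x_i$ or of the $y_j$. These may therefore be vectors.

\begin{theorem}\label{th:flats}
Let $x_i\in\R^p$, $y_j\in\R^q$ and $z_{ij}\in\R$ for $i\in[n]$ and $j\in[m]$, and define $P_{ij}$, $A_i$ and $B_j$ in $\R^{p+q+1}$ as in Theorem~\ref{th:main}. Then some $p$-flat on which $y$ is constant meets every $A_i$, or some $q$-flat on which $x$ is constant meets every $B_j$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{th:main} in $(\R^{q+1})^n$, with $a,x_0\in\R^p$ and $u_i,s,y_0\in\R^q$, reading every product of two vectors as an inner product. The numbers $v_i$, $b$ and $c$ remain real, so each step holds as written. If $K$ meets $L$, we obtain the $p$-flat $y=y_0$, $z=\langle a,x\rangle+b$. Otherwise we obtain the $q$-flat $x=x_0$, $z=c-\langle s,y\rangle$.
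\end{proof}

For comparison, a theorem of Montejano and Karasev~\cite{MK} (see also~\cite{Holm}) says that if each of $p+2$ convex sets in $\R^{p+q+1}$ meets each of $q+2$ others, then the former have a transversal $p$-flat or the latter have a transversal $q$-flat. Theorem~\ref{th:flats} requires the sets to lie in parallel flats, but allows any number of them. It goes in a different direction from \cite[Section~4]{BDPV}, which treats $d$ families of three sets each.

\begin{remark}
One cannot allow $z_{ij}\in\R^2$, even for $p=q=1$, as an example of the type in \cite[Section~2]{Holm} shows. Take $P_{ij}=(i,j,i^2,j^2)\in\R^4$ for $i,j\in[3]$. Projection to the first and third coordinates sends $A_1,A_2,A_3$ to three non-collinear points, so no line meets all three sets. By symmetry, the same holds for $B_1,B_2,B_3$.
\end{remark}

\end{document}
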